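\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\s}{\mathbb S}
\newcommand{\area}{\operatorname{area}}
\newcommand{\arcosh}{\operatorname{arcosh}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\renewcommand{\phi}{\varphi}
\newcommand{\phibar}{{\overline{\phi}}}
\newcommand{\mat}[4]{\begin{bmatrix}#1 & #2\\ #3 & #4\end{bmatrix}}
\newcommand{\vect}[2]{\begin{bmatrix}#1\\ #2\end{bmatrix}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem*{ques}{Question}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Golden L slope gaps by counting words]
{An elementary proof of the slope gap distribution on the golden L}
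\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Athreya, Chaika and
Leli\`evre on the limiting distribution of gaps between slopes of saddle
connections on the golden L. The proof uses no ergodic theory and no
automorphic forms. Each gap is attached to a word in four nonnegative
matrices, and the words are counted using a tiling by pentagons and a maximum
principle.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The golden L}

Let $\phi=(1+\sqrt5)/2$ and $\phibar=1/\phi=\phi-1$. Take the polygon
$$
\bigl([0,\phi]\times[0,1]\bigr)\cup\bigl([0,1]\times[0,\phi]\bigr),
$$
and identify the two ends of each horizontal or vertical segment crossing it.
The result is a translation surface $\om$ of genus two, the \emph{golden L}.
The corners of the polygon become one cone point, of angle $6\pi$.

\subsection{Saddle connections and slopes}

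A \emph{saddle connection} is a straight segment on $\om$ that meets the cone
point exactly at its two ends. Once oriented, it has a displacement vector in
$\R^2$, its \emph{holonomy}. Write $\La_\om$ for the set of these vectors, and
for $R\ge1$ put
$$
\s_R=\{\,y/x:(x,y)\in\La_\om,\ 0\le y\le x\le R\,\},\qquad N(R)=|\s_R|.
$$

\subsection{Gap distributions}

Let $\G_R$ be the list of differences between consecutive elements of $\s_R$,
each multiplied by $R^2$. Equal differences are counted with multiplicity.
To describe the distribution of $\G_R$ we need one special function,
$$
H(s)=\arcosh(s/2-1)\ \text{ for } s\ge4,\qquad H(s)=0\ \text{ for } s\le 4.
$$
Define the following three functions, each equal to zero outside the ranges
shown:
\begin{align*}
L_1(t)&=\begin{cases}
\ln t-2H(t/\phi), & 1\le t\le\phi^4,\\
\ln(t/\phi)-H(t/\phi), & t\ge\phi^4,
\end{cases}\\
L_2(t)&=\ln(t/\phi)-2H(t),\qquad \phi\le t\le\phi^3,\\
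L_3(t)&=\ln(t/\phi)-H(\phi t),\qquad \phi\le t\le\phi^2.
\end{align*}
Set $f_0(t)=2\phibar\,t^{-2}\bigl(L_1(t)+L_2(t)+L_3(t)\bigr)$, with
$f_0(0)=0$. The purpose of this paper is to give a simple proof of the main
theorem of~\cite{ACL}.

\begin{Theorem}[Athreya--Chaika--Leli\`evre]\label{theorem:main}
Let $f(t)=\phi^2f_0(\phi^2t)$. For all $0\le a<b\le\infty$,
$$
\lim_{R\to\infty}\frac{|\G_R\cap(a,b)|}{N(R)}=\int_a^b f(t)\,dt.
$$
The probability density $f$ is continuous. It is real-analytic except at the
points $t$ with
\begin{equation}\label{eq:points}
\phi^2t\in\{\,1,\ \phi,\ 4\phibar,\ \phi^2,\ 4,\ \phi^3,\ 4\phi,\ \phi^4\,\},
\end{equation}
and at each of these it is not differentiable.
\end{Theorem}

\begin{Remark}
Each saddle connection direction carries two lengths, in ratio $\phi$. As
in~\cite{ACL}, our $\s_R$ is defined using all saddle connections. The
computations in~\cite{ACL} use only the longer ones, which amounts to
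replacing $f$ by $f_0$. The functions $t^{-2}L_1$, $t^{-2}L_2$, $t^{-2}L_3$
are the partial densities $f_\infty$, $f_\phi$, $f_1$ of
\cite[Appendix~A]{ACL}.
\end{Remark}

\begin{Remark}
The 2013 arXiv version of~\cite{ACL} gives the number of points of
non-differentiability as seven. There are eight, and all eight appear as break
points in the formulas of that paper. The count is seven if one leaves out the
first point, which is the left endpoint of the support.
\end{Remark}

\subsection{Earlier work}

The proof in~\cite{ACL} follows Athreya--Cheung~\cite{ACheung}. It realizes
the gaps as return times of the horocycle flow to a Poincar\'e section, and
applies equidistribution theorems of Dani--Smillie~\cite{DS} and
Sarnak~\cite{Sarnak}. The method was extended to Hecke triangle groups by
Taha~\cite{Taha}, and to all lattice surfaces by Uyanik--Work~\cite{UW} and
Kumanduri--Sanchez--Wang~\cite{KSW}. The more recent
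treatments~\cite{OSW,FS,Huang} also rest on equidistribution of horocycles or
of large circles.

An older approach is Hall's~\cite{Hall}, who found the gap distribution of the
Farey fractions by counting pairs of denominators in plane regions.
Rudnick--Zhang~\cite{RZ} made the same reduction for tangencies in circle
packings, including an example whose symmetry group is the Veech group of the
golden L. To do the counting they use a theorem of Good~\cite{Good} from the
spectral theory of automorphic forms. We also follow Hall, but we prove the
counting theorem directly.

The tree of \S\ref{sec:tree} and Lemma~\ref{lemma:saddle} are known: see
Davis--Fuchs--Tabachnikov~\cite{DFT}, Davis--Leli\`evre~\cite{DL} and
\cite{Taha}. Asymptotics of the kind in Theorem~\ref{theorem:count} are also
known, by deeper methods~\cite{Veech,Good,Taha}. Counting orbits by a renewal
equation is an idea of Lalley~\cite{Lalley}; his work and that of
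Pollicott--Urba\'nski~\cite{PU} solve the equation with transfer operators. We
instead follow an extremal subsequence through the equation, a device taken
from the proof of the classical renewal theorem by Erd\H{o}s, Feller and
Pollard~\cite{EFP}. Our contribution is to show that this device suffices
here.

\subsection{Strategy of proof}

Saddle connection directions are generated by words in four nonnegative
matrices (\S\ref{sec:tree}). Gaps correspond bijectively to the words whose
top row lies in a dilate of a fixed polygon (\S\ref{sec:gaps}). So it is
enough to show that top rows equidistribute in the quadrant
(\S\ref{sec:count}). A tiling by pentagons shows that the normalized count is
bounded and has the right average. The count is also monotone and satisfies a
mean value property, and this forces its upper and lower limits to equal the
average. The density is computed in Appendix~\ref{appendix:formula}.

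None of the results cited above is used in the proof. We do not even need to
know that the Veech group is a lattice. The only tools beyond calculus are
Fatou's lemma and dominated convergence.

\section{The tree of saddle connections}\label{sec:tree}

\subsection{Words and cones}

Let $Q=(0,\infty)^2$. We regard subsets of $Q$ as sets of columns or of rows,
according to the side on which matrices act. Inequalities between vectors or
matrices are entrywise. Put
$$
w_0=\vect10,\quad w_1=\vect\phi1,\quad w_2=\vect\phi\phi,\quad
w_3=\vect1\phi,\quad w_4=\vect01,
$$
and let $M_i$ have columns $w_i$ and $w_{i+1}$:
$$
M_0=\mat1\phi01,\quad M_1=\mat\phi\phi1\phi,\quad
M_2=\mat\phi1\phi\phi,\quad M_3=\mat10\phi1 .
$$
We have $\det M_i=1$, $M_i\ge I$ and $M_i^T=M_{3-i}$. A \emph{word} is a
product $W=M_{i_1}\cdots M_{i_n}$ with $n\ge0$. Transposition permutes the
words.

The open cone $WQ$ is the disjoint union of the four cones $WM_iQ$ and the
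three rays through $Ww_1$, $Ww_2$, $Ww_3$. In particular, different sequences
of letters give different matrices. Let
$$
\La=\{\,Ww_j: W\text{ a word},\ j=1,2,3\,\}.
$$
Distinct elements of $\La$ lie on distinct rays, and $\La\cap WQ=W\La$. Both
coordinates of every element of $\La$ are at least $1$.

\begin{lemma}\label{lemma:euclid}
Suppose that $p\in Q$ lies on no ray through a point of $\La$, and let $W_n$
be the word of length $n$ with $p\in W_nQ$. Then $W_n^{-1}p\to0$. Moreover,
the rays through points of $\La$ are dense in $Q$.
\end{lemma}

\begin{proof}
Write $W_n=W_{n-1}M_{i_n}$ and $p_n=W_n^{-1}p\in Q$. Since
$p_{n-1}=M_{i_n}p_n\ge p_n$, the $p_n$ converge to some $q\ge0$, which is
fixed by every letter that occurs infinitely often. Suppose $q\ne0$. Then
$M_1$ and $M_2$ do not fix $q$, while $M_0$ fixes it only if it is horizontal
and $M_3$ only if it is vertical. So the letters are eventually all $M_0$ or
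eventually all $M_3$. This is impossible, because a large power of $M_0^{-1}$
or $M_3^{-1}$ moves any given point of $Q$ out of $Q$.

An open sector missing $\La$ would lie in a single cone $W_nQ$ for each $n$.
Then $W_n^{-1}$ would contract two independent vectors to $0$, contradicting
$\det W_n=1$.
\end{proof}

\subsection{Saddle connections}

\begin{lemma}\label{lemma:saddle}
Every word permutes $\La_\om$, and $\La_\om\cap Q=\La\cup\phibar\La$.
\end{lemma}

\begin{proof}
The golden L consists of two horizontal cylinders, one of circumference $\phi$
and height $1$, the other of circumference $1$ and height $\phibar$. The shear
$M_0$ gives each cylinder one full twist, so it defines an affine automorphism
of $\om$ and permutes $\La_\om$. By symmetry so does $M_3$. So do $M_1$ and
$M_2$, because $\La_\om=-\La_\om$ and
$$
M_1=-M_3M_0^{-1}M_3,\qquad M_2=-M_0M_3^{-1}M_0 .
$$
The horizontal saddle connections have lengths $1$ and $\phibar$. Since
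$Ww_j=WM_jw_0$ for $j=1,2,3$, the ray through $p\in\La$ meets $\La_\om$
exactly in $p$ and $\phibar p$. If any other ray in $Q$ met $\La_\om$,
Lemma~\ref{lemma:euclid} would give arbitrarily short saddle connections. But
every saddle connection has to leave a fixed small disc about the cone point.
\end{proof}

\subsection{A tiling by pentagons}

Let $\Pi$ be the open convex pentagon with vertices $w_0,\dots,w_4$ (see
Figure~\ref{fig:polygons}), and let $B=\{(x,y)\in Q:x+y>1\}$.

\begin{lemma}\label{lemma:tiling}
The pentagons $W\Pi$, one for each word, are disjoint subsets of $B$ and cover
it up to a null set. The same holds for the pentagons $\Pi W$.
\end{lemma}

\begin{proof}
The set $M_iB$ is the part of the cone $M_iQ$ beyond the side $[w_i,w_{i+1}]$
of $\Pi$. So the five sets $\Pi,M_0B,\dots,M_3B$ are disjoint subsets of $B$
and cover it up to a null set. By iteration, the same is true for each $n$ of
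the sets $W\Pi$ with $W$ of length less than $n$, together with the sets $WB$
with $W$ of length $n$. By Lemma~\ref{lemma:euclid}, almost no point lies in a
set of the second kind for every $n$. This proves the first statement, and the
second is its transpose.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.6]
\draw[thick,fill=gray!25] (1,0)--(1.618,1)--(1.618,1.618)--(1,1.618)--(0,1)--cycle;
\draw (0,2.5)--(0,0)--(2.5,0);
\draw[dotted] (0,0)--(1.618,1) (0,0)--(1.618,1.618) (0,0)--(1,1.618);
\draw (1.618,1)--(2.5,1.545) (1.618,1.618)--(2.5,2.5) (1,1.618)--(1.545,2.5);
\node[below] at (1,0) {\scriptsize $w_0$};
\node[below right] at (1.58,1.04) {\scriptsize $w_1$};
\node[right] at (1.618,1.56) {\scriptsize $w_2$};
\node[above left] at (1.04,1.58) {\scriptsize $w_3$};
\node[left] at (0,1) {\scriptsize $w_4$};
\node at (1.1,0.88) {$\Pi$};
\node at (2.05,0.45) {\scriptsize $M_0B$};
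\node at (2.3,1.82) {\scriptsize $M_1B$};
\node at (1.78,2.25) {\scriptsize $M_2B$};
\node at (0.5,2.05) {\scriptsize $M_3B$};
\end{tikzpicture}
\hspace{12mm}
\begin{tikzpicture}[scale=3.7]
\draw[thick,fill=gray!25] (0.618,0)--(1,0)--(1,1)--(0,1)--(0,0.618)--cycle;
\draw (0,1.08)--(0,0)--(1.08,0);
\draw (0.618,0)--(0,1) (1,0)--(0,0.618);
\node[below] at (0.618,0) {\scriptsize $\phibar$};
\node[below] at (1,0) {\scriptsize $1$};
\node at (0.68,0.68) {\scriptsize $(0,4)$};
\node at (0.70,0.08) {\scriptsize $(0,3)$};
\node at (0.10,0.68) {\scriptsize $(1,4)$};
\node at (0.15,0.15) {\scriptsize $(1,3)$};
\draw[->] (0.2,0.2)--(0.34,0.34);
\end{tikzpicture}
\caption{Left: the first step of the tiling of $B$. Right: the polygon $\Om$
of \S\ref{sec:gaps}, divided according to the pair $(i,j)$.}
\label{fig:polygons}
\end{figure}

\section{Counting words}\label{sec:count}

\subsection{Equidistribution of rows}

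For a row $u=(u_1,u_2)\in Q$ put $\ell(u)=1/(u_1u_2)$. If $h\in\SL(2,\R)$ has
top row $u$, the slopes in the cone $hQ$ fill an interval of length $\ell(u)$.
Dividing this cone into four gives
\begin{equation}\label{eq:additive}
\ell(u)=\sum_{i=0}^3\ell(uM_i).
\end{equation}
Let $V=\int_\Pi\ell(v)\,dv$. This is finite, because $\Pi$ approaches the axes
only at $w_0$ and $w_4$, and its width at distance $\epsilon$ from an axis is
$O(\epsilon)$.

\begin{Theorem}\label{theorem:count}
Let $u\in Q$, and let $A\subset Q$ be a bounded set whose boundary has measure
zero. Then
$$
\lim_{X\to\infty}\frac{\#\{\text{words }W:uW\in XA\}}{X^2}
=\frac{\area(A)}{V}\,\ell(u).
$$
\end{Theorem}

It suffices to treat boxes $A=(0,\alpha]\times(0,\beta]$. Indeed,
inclusion--exclusion then gives finite unions of rectangles
$(\alpha',\alpha]\times(\beta',\beta]\subset Q$, and a general $A$ lies
between two such unions of nearly equal area. Fix a box $A$, and put
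$$
\nu(u)=\#\{W:uW\in A\},\qquad g(u)=\nu(u)/\ell(u).
$$
Taking $t=1/X$, we must show that $g(tu)\to\area(A)/V$ as $t\to0$.

\begin{lemma}\label{lemma:four}
The function $g$ has the following properties.
\begin{enumerate}
\item[(a)] It is bounded.
\item[(b)] If $u\le v\le\lambda u$, then $g(v)\le\lambda^2g(u)$.
\item[(c)] For $u\in Q$ and $t>0$,
$$
g(tu)\,\ell(u)=\sum_{i=0}^3g(tuM_i)\,\ell(uM_i)+O(t^2).
$$
\item[(d)] As $t\to0$, we have $\int_\Pi g(tv)\,\ell(v)\,dv\to\area(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Points of $\Pi$ have coordinates at most $\phi$. So if $uW\in A$, the
pentagon $W\Pi$ lies in the triangle $\{p\in Q:up\le\phi(\alpha+\beta)\}$,
whose area is $\frac12\phi^2(\alpha+\beta)^2\ell(u)$. These pentagons are
disjoint, and each has the area of $\Pi$.

(b) Words have nonnegative entries, so $vW\in A$ implies $uW\in A$. Hence
$\nu(v)\le\nu(u)$. Also $\ell(u)\le\lambda^2\ell(v)$.

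(c) Sorting words by their first letter gives
$\nu(tu)=\mathbf 1_A(tu)+\sum_i\nu(tuM_i)$. Multiply by $t^2$ and use
$t^2\nu(tu)=g(tu)\ell(u)$.

(d) By a change of variables and Lemma~\ref{lemma:tiling}, the integral is
\[
t^2\int_\Pi\nu(tv)\,dv=\sum_W\area(A\cap t\,\Pi W)=\area(A\cap tB).\qedhere
\]
\end{proof}

\subsection{A maximum principle}

By \eqref{eq:additive} and (c), $g(tu)$ is asymptotically a weighted average
of the four values $g(tuM_i)$. An extreme value of $g$ is therefore inherited
by all descendants.

\begin{lemma}\label{lemma:max}
Let $c$ be either of the numbers
$$
\sup_{u\in Q}\ \limsup_{t\to0}g(tu),\qquad
\inf_{u\in Q}\ \liminf_{t\to0}g(tu).
$$
There are $u\in Q$ and $t_m\to0$ such that $g(t_muW)\to c$ for every word $W$.
\end{lemma}

\begin{proof}
Take $\sigma=1$ in the first case and $\sigma=-1$ in the second, and put
$G(u)=\limsup_{t\to0}\sigma g(tu)$. Then $\sup G=\sigma c$, and $G$ is
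constant on rays. It is also continuous: if $u/\lambda\le v\le\lambda u$, then
(b) gives $\lambda^{-4}g(t\lambda u)\le g(tv)\le\lambda^4g(tu/\lambda)$.

We claim that $G$ attains its supremum. Let $D(u)=(\sigma c-G(u))\,\ell(u)$,
so that $D\ge0$. By \eqref{eq:additive} and (c),
\begin{equation}\label{eq:super}
D(u)\ge\sum_{i=0}^3D(uM_i).
\end{equation}
If the claim is false, compactness gives $\delta>0$ with $D\ge\delta\ell$ on
the sector $K=\{u\in Q:\phibar\le u_1/u_2\le\phi\}$. Let $u\in Q$ have
$u_1\le u_2$, and put $z_k=u_2+k\phi u_1$. The row
$$
uM_0^kM_1=(\phi u_1+z_k,\ \phi u_1+\phi z_k)
$$
lies in $K$, and its entries are at most $2\phi z_k$. Iterating
\eqref{eq:super} and comparing a sum with an integral, we get
$$
D(u)\ge\sum_{k\ge0}D(uM_0^kM_1)\ge\frac{\delta}{4\phi^2}\sum_{k\ge0}\frac1{z_k^2}
\ge\frac{\delta}{4\phi^3}\,\ell(u).
$$
For $u_1\ge u_2$ the words $M_3^kM_2$ give the same bound. Thus
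$G\le\sigma c-\delta/(4\phi^3)$ everywhere, which is absurd. The claim follows.

So there are $u\in Q$ and $t_m\to0$ with $\sigma g(t_mu)\to\sigma c$. Up to
$o(1)$, the number $\sigma g(t_mu)$ is an average of the four numbers
$\sigma g(t_muM_i)$ with fixed positive weights. Each of these has upper limit
at most $\sigma c$, so each tends to $\sigma c$. Now induct on the length of
$W$.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:count}}

Let $c$, $u$ and $t_m$ be as in Lemma~\ref{lemma:max}. It suffices to show
that $cV=\area(A)$, for then the two choices of $c$ both equal $\area(A)/V$.

We first check that \emph{if $U\subset Q$ is open and nonempty, then for every
sufficiently large $T$ the set $TU$ contains a row $uW$.} Each point
$Ww_j$ of $\La$ is the second column of $WM_{j-1}$, so its transpose is the
bottom row of a word. By Lemma~\ref{lemma:euclid}, there are therefore a word
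$W$ with bottom row $r$ and a number $s>0$ such that $sr\in U$. Now
$$
uM_0^kW=uW+k\phi u_1\,r .
$$
With $k=\lfloor sT/(\phi u_1)\rfloor$, this row divided by $T$ tends to $sr$,
as required.

Fix $v\in Q$ and $\lambda>1$. For every large $T$ we thus have words $W^-$ and
$W^+$ with
$$
Tv/\lambda\le uW^-\le Tv\le uW^+\le\lambda Tv .
$$
By (b),
$$
\lambda^{-2}g(t_muW^+)\le g(t_mTv)\le\lambda^2g(t_muW^-),
$$
and as $m\to\infty$ the outer terms tend to $\lambda^{-2}c$ and $\lambda^2c$.
Since $\lambda>1$ is arbitrary, the functions
$$
E_T(v)=\limsup_{m\to\infty}|g(t_mTv)-c|
$$
tend to $0$ pointwise as $T\to\infty$. Recall that $g$ is bounded and $\ell$
is integrable on $\Pi$. For each $T$, property (d) and Fatou's lemma give
$$
|\area(A)-cV|=\lim_{m\to\infty}\left|\int_\Pi\bigl(g(t_mTv)-c\bigr)\ell(v)\,dv\right|
\le\int_\Pi E_T(v)\,\ell(v)\,dv .
$$
The right side tends to $0$ as $T\to\infty$, by dominated convergence.\qed

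\section{Gaps and words}\label{sec:gaps}

\subsection{One gap for each word}

Consider the polygon
$$
\Om=\{\,u\in(0,1]^2:\phi(u_1+u_2)>1\,\},
$$
which has area $1-\phibar^2/2=\phi/2$. For $u\in\Om$, let $i=1$ if $uw_1\le1$
and $i=0$ otherwise. Let $j=3$ if $uw_3\le1$ and $j=4$ otherwise. Define
\begin{equation}\label{eq:tau}
\tau(u)=\frac{\det(w_i,w_j)}{(uw_i)(uw_j)} .
\end{equation}

\begin{lemma}\label{lemma:gaps}
Let $h\in\SL(2,\R)$ have top row $u\in(0,X]^2$. Take the slopes of the two
columns of $h$ and of the vectors in $h\La$ with abscissa at most $X$. The
gaps between consecutive slopes are, with multiplicity, the numbers
$$
X^{-2}\,\tau(uW/X),\qquad W\text{ a word with }uW\in X\Om .
$$
\end{lemma}

\begin{proof}
Call a vector \emph{admissible} if its abscissa is at most $X$. We induct on
the number of words with $uW\in(0,X]^2$, which is finite by
Lemma~\ref{lemma:four}(a).

The five vectors $hw_k$ divide $hQ$ into the four cones $hM_kQ$. If both
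columns $hw_k$, $hw_{k+1}$ of $hM_k$ are admissible, the induction hypothesis
describes the gaps in its cone by the words starting with $M_k$. If one column
is not admissible, then no word starting with $M_k$ has $uW\in X\Om$. In that
case no vector of $hM_k\La$ is admissible either, since elements of $\La$ have
coordinates at least $1$.

The abscissa of $hw_k$ is $uw_k$, and the largest of the five is
$uw_2=\phi(u_1+u_2)$. If $u\notin X\Om$, all five vectors are admissible, and
the gaps are those of the four smaller cones. If $u\in X\Om$, then $hw_2$ is
not admissible. The nearest admissible vectors on either side of it are $hw_i$
and $hw_j$, where $(i,j)$ is the pair attached to $u/X$. So there is exactly
one further gap. Its length is
$\det(w_i,w_j)/\bigl((uw_i)(uw_j)\bigr)=X^{-2}\tau(u/X)$, and it corresponds
to the empty word.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:main}}

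Put $X=\phi R$. By Lemma~\ref{lemma:saddle}, $\s_R$ consists of $0$ and the
slopes at most $1$ of the vectors in $\La$ with abscissa at most $X$. The
interval $[0,1]$ is made up of the slope intervals of $M_0$ and $M_1$, whose
top rows are $(1,\phi)$ and $(\phi,\phi)$. By Lemma~\ref{lemma:gaps},
$|\G_R\cap(a,b)|$ is the number of pairs $(u,W)$, with $u$ one of these two
rows, such that $uW\in XA$, where
$$
A=\{\,v\in\Om:\phi^2a<\tau(v)<\phi^2b\,\}.
$$
The boundary of $A$ lies in finitely many lines and hyperbolas. Since
$\ell(1,\phi)+\ell(\phi,\phi)=1$, Theorem~\ref{theorem:count} gives
$$
\frac{|\G_R\cap(a,b)|}{X^2}\to\frac{\area(A)}{V},\qquad
\frac{N(R)-1}{X^2}\to\frac{\area(\Om)}{V},
$$
the second limit being the case $(a,b)=(0,\infty)$ of the first. Hence
$$
\lim_{R\to\infty}\frac{|\G_R\cap(a,b)|}{N(R)}=\frac{\area(A)}{\area(\Om)} .
$$
Appendix~\ref{appendix:formula} shows that $\tau$ has density $f_0$ when its
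argument is uniformly distributed in $\Om$, and that $f_0$ has the stated
regularity. The limit is therefore
$\int_{\phi^2a}^{\phi^2b}f_0=\int_a^bf$.\qed

\subsection{Other surfaces in the orbit}

The same argument covers the whole $\SL(2,\R)$-orbit of $\om$, and so, up to
scale, the double pentagon.

\begin{Theorem}
Let $\gamma\in\SL(2,\R)$, and let $J$ be a compact interval of positive
length. Theorem~\ref{theorem:main} remains true if $\s_R$ is replaced by the
set of slopes in $J$ of vectors of $\gamma\La_\om$ with abscissa in $(0,R]$.
\end{Theorem}

\begin{proof}
The quarter turn $\rho=M_0M_3^{-1}M_0M_3^{-1}M_0$ permutes $\La_\om$. Consider
the matrices $h=\gamma\rho^kW$ with $0\le k\le3$ and $W$ of length $n$. They
satisfy $h\La_\om=\gamma\La_\om$, and their cones tile the plane. By the
density in Lemma~\ref{lemma:euclid}, the angles of these cones tend to $0$
uniformly as $n\to\infty$. So there are intervals $J'\subset J\subset J''$, of
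lengths arbitrarily close to $|J|$, each made up of the slope intervals of
finitely many such $h$ with top row in $Q$. For $J'$, the preceding proof shows
that the number of scaled gaps in $(a,b)$, divided by $X^2$, tends to
$|J'|\area(A)/V$, and similarly for $J''$. The count for $J$ lies between
these two counts.
\end{proof}

\section{Further questions}

Our argument passes to subsequences and gives no rate of convergence. Rates
are obtained in~\cite{OSW} from effective equidistribution of horocycles.

\begin{ques}
Can the maximum principle of Lemma~\ref{lemma:max} be made quantitative, so as
to give an error term by elementary means?
\end{ques}

\appendix

\section{Computing the density}\label{appendix:formula}

On each of the four parts of $\Om$ use the coordinates $x=uw_i$, $y=uw_j$, and
put $d=\det(w_i,w_j)$. Then $du=dx\,dy/d$ and $\tau=d/(xy)$. The four parts
become the following regions.
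$$
\begin{array}{c|c|l}
(i,j)&d&\text{region}\\ \hline
(0,4)&1&x,y\le1,\quad \phi x+y>1,\quad x+\phi y>1\\
(0,3)&\phi&x<y\le1,\quad x+\phibar y>1\\
(1,4)&\phi&y<x\le1,\quad \phibar x+y>1\\
(1,3)&\phi&x,y\le1,\quad \phibar x+\phibar y>1
\end{array}
$$
Substitute $x=\sqrt{d/t}\,e^{\theta}$ and $y=\sqrt{d/t}\,e^{-\theta}$, so that
$\tau=t$ and $du=t^{-2}\,dt\,d\theta$. The density of $\tau$ at $t$ is then
$2\phibar\,t^{-2}$ times the total length of the sets of $\theta$ allowed by
the four regions.

The conditions $x,y\le1$ allow an interval of length $\ln(t/d)$ centred at
$0$, and nothing if $t<d$. For $\alpha,\beta>0$ we have
$$
\alpha x+\beta y=2\sqrt{\alpha\beta d/t}\,
\cosh\bigl(\theta-\tfrac12\ln(\beta/\alpha)\bigr).
$$
So the condition $\alpha x+\beta y>1$ removes an interval of length
$H\bigl(t/(\alpha\beta d)\bigr)$ centred at $\frac12\ln(\beta/\alpha)$. Note
also that $H(\phi^3)=\ln\phi$, because $\phi^3-2=\phi+\phibar$.

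\subsection*{The first region}
Two intervals of length $H(t/\phi)$ are removed, centred at
$\pm\frac12\ln\phi$. They lie in the range where $x,y\le1$, since each of
$\phi x+y\le1$ and $x+\phi y\le1$ implies $x,y\le1$. They are disjoint for
$t<\phi^4$. For $t\ge\phi^4$ their union has length $H(t/\phi)+\ln\phi$. The
remaining length is $L_1(t)$.

\subsection*{The other three regions}
Each is a triangle with one vertex at $(1,1)$ and the opposite side on a line
$\alpha x+\beta y=1$. The ends of that side are $(\phibar,\phibar)$ and
$(\phibar^2,1)$ for $(0,3)$, the mirror images of these for $(1,4)$, and
$(1,\phibar)$ and $(\phibar,1)$ for $(1,3)$. In each case $xy$ takes the same
value $\mu$ at both ends. By concavity of $\ln x+\ln y$, this is the minimum
of $xy$ on the triangle. So the hyperbola $xy=\phi/t$ misses the triangle if
$t>\phi/\mu$. If $t<\phi/\mu$, it can meet the line only within that side, so
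the removed interval lies inside the range allowed by the other inequalities.

For $(0,3)$ and $(1,4)$ we have $\mu=\phibar^2$, and the order of $x$ and $y$
fixes the sign of $\theta$. Each of them contributes
$\frac12\ln(t/\phi)-H(t)$ for $\phi\le t\le\phi^3$, so together they give
$L_2(t)$. For $(1,3)$ we have $\mu=\phibar$, and the contribution is $L_3(t)$.
Thus $\tau$ has density $f_0$.

\subsection*{Regularity}
The function $H$ is continuous and $H(\phi^3)=\ln\phi$, so $L_1$, $L_2$ and
$L_3$ are continuous. They are real-analytic away from the eight numbers
in~\eqref{eq:points}. For $s>4$ we have $H'(s)=(s^2-4s)^{-1/2}>1/s$. The sum
$L=L_1+L_2+L_3$ behaves as follows at the eight points.
\begin{itemize}
\item At $1$, $\phi$ and $\phi^4$, the derivative $L'$ jumps by $1$,
$2\phibar$ and $\phibar H'(\phi^3)$ respectively.
\item At $4\phibar$, $4$ and $4\phi$, the right derivative of $L$ is $-\infty$.
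\item At $\phi^2$ only $L_3$ is singular. Its left derivative
$1/t-\phi H'(\phi t)$ is negative, and its right derivative is $0$.
\item At $\phi^3$ only $L_2$ is singular. Its left derivative $1/t-2H'(t)$ is
negative, and its right derivative is $0$.
\end{itemize}
Hence $f_0$ is differentiable at none of the eight points.

\end{document}
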